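\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Le}{\mathscr{L}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Explicit solutions with prescribed energy]{Explicit solutions with prescribed energy \\ for the continuity equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short explicit proof of the theorem of Crippa, Gusev, Spirito and Wiedemann on weak solutions of the continuity equation with prescribed energy. The same argument prescribes the energy at every time.
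\end{abstract}

\maketitle

\section{Introduction}

This note concerns the \emph{continuity equation} with an incompressible velocity,
\begin{gather}
\partial_t u + \dive (u \bb) = 0, \label{continuity}\\
\dive \bb = 0, \label{div-free}
\end{gather}
where $u\colon \RR\times\RR^d\to\RR$ and $\bb\colon \RR\times\RR^d\to\RR^d$ are bounded and $d\ge 2$. If $u$ and $\bb$ are smooth, then $u^2$ solves \eqref{continuity} along with $u$, so that the \emph{energy}
\begin{equation*}
\mathscr E(t) := \int_{\RR^d} u^2(t,x)\,dx
\end{equation*}
is constant whenever it is finite. By the results of DiPerna and Lions \cite{DPL} and of Ambrosio \cite{Amb}, conservation of energy, and with it uniqueness, persists for fields with Sobolev or $BV$ regularity in space.

Both properties can fail for fields that are merely bounded \cite{Aiz,CLR,Dep}. In Depauw's example \cite{Dep} the energy jumps from zero to a positive constant. Crippa, Gusev, Spirito and Wiedemann \cite[Theorem~2]{CGSW} proved that much more can happen: \emph{if $E\ge0$ is bounded, continuous on a bounded open interval $I$ and zero outside $I$, then infinitely many bounded, compactly supported pairs $(u,\bb)$ solve \eqref{continuity}, \eqref{div-free} and satisfy $\mathscr E(t)=E(t)$ for a.e.~$t$.} Their proof is by convex integration. It combines localized plane waves with a general theorem on differential inclusions, obtained by a Baire category argument. They left open whether the weakly continuous representative of $u$ can have energy $E(t)$ at \emph{every} time, and expected that it can \cite[Remark~1]{CGSW}.

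Here we prove their theorem, and answer this question affirmatively, by writing $u$ and $\bb$ down. Given a bounded open set $\UU$ in space-time, we construct a solution with $|u|=\one_{\UU}$ (see \S\ref{open-set}). Its energy is the volume of the time slice of $\UU$, so it only remains to take for $\UU$ the region under the graph of $E$ (see \S\ref{application}).

The construction uses a single motion, a half-turn which converts four stripes in a dyadic cube into two. Each cube performs this motion as its distance from the complement of $\UU$ grows from one to two side lengths, and undoes it as the distance decreases. The equation then follows from a telescoping sum. Apart from elementary integration theory, no earlier result is used.

Finally, we indicate the origin of the ingredients. The vortex with polygonal streamlines and its repetition on all dyadic scales are due to Depauw \cite{Dep}, following Aizenman \cite{Aiz}; see \cite[\S2]{DLG} for an account. Half-turns of rectangles are familiar from mixing flows \cite{YZ,EZ}, and our partition into cubes is a Whitney decomposition \cite[Chapter~VI]{Ste}. Cascades which do not proceed simultaneously at all points occur in \cite{BCK}, and in the autonomous three-dimensional example of \cite{JS}, whose energy is smooth and non-constant. What we add is the timing of the cascade by the distance from the complement of $\UU$.

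\section{Solutions with prescribed modulus}\label{open-set}

We use a form of \eqref{continuity}, \eqref{div-free} which keeps track of every time.

\begin{definition}[Solutions]\label{d:sol}
A pair $(u,\bb)$ of bounded, compactly supported Borel functions is a \emph{solution} if, for all $t\in\RR$ and $\varphi\in C_c^\infty(\RR^d)$, we have $\int \bb(t,x)\cdot\nabla\varphi(x)\,dx=0$ and
\begin{equation}\label{weak}
\int_{\RR^d} u(t,x)\varphi(x)\,dx=\int_{-\infty}^t\int_{\RR^d} u\,\bb\cdot\nabla\varphi\,dx\,ds .
\end{equation}
\end{definition}

Integrating in $t$, we see that a solution satisfies \eqref{continuity} and \eqref{div-free} when tested with products $\eta(t)\varphi(x)$, and hence in the sense of distributions. Moreover, by \eqref{weak} the bounded map $t\mapsto u(t,\cdot)\in L^2(\RR^d)$ is weakly continuous.

\begin{theorem}\label{t:open}
Let $d\ge2$ and let $\UU\subset\RR\times\RR^d$ be bounded and open. Then there is a solution $(u,\bb)$ such that $|u|=\one_\UU$ and $|\bb|\le 2\cdot\one_\UU$ everywhere.
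\end{theorem}

\subsection{Geometric preliminaries}

A \emph{dyadic cube} of generation $n\in\ZZ$ is a set $Q=2^{-n}(k+[0,1)^d)$ with $k\in\ZZ^d$. Its side length is $\ell_Q=2^{-n}$. Any two dyadic cubes are nested or disjoint. Let
\begin{equation*}
r_n(x):=(-1)^{\lfloor 2^{n+1}x_1\rfloor}.
\end{equation*}
If a cube of generation $n$ is cut into four equal slabs orthogonal to the $x_1$-axis, then on these slabs $r_{n+1}$ has the signs $+,-,+,-$ and $r_n$ has the signs $+,+,-,-$. Thus exchanging the two middle slabs turns $r_{n+1}$ into $r_n$.

\begin{lemma}[Half-turn]\label{l:turn}
For every dyadic cube $Q$ of generation $n$ there are Borel functions $v_Q\colon\RR\times\RR^d\to\RR$ and $\ww_Q\colon\RR^d\to\RR^d$ such that
\begin{enumerate}[\upshape(i)]
\item $|v_Q(s,\cdot)|=\one_Q$ for all $s$, $\ |\ww_Q|\le 2\ell_Q\one_Q$ and $\dive\ww_Q=0$;
\item $v_Q(0,\cdot)=r_{n+1}\one_Q$ and $v_Q(1,\cdot)=r_n\one_Q$ a.e.;
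\item for all $s\in\RR$ and $\varphi\in C_c^\infty(\RR^d)$,
\begin{equation*}
\frac{d}{ds}\int v_Q(s,x)\varphi(x)\,dx=\int v_Q(s,x)\,\ww_Q(x)\cdot\nabla\varphi(x)\,dx .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{figure}[h!]
\begin{tikzpicture}[scale=0.55]
\fill[gray!45] (0,0) rectangle (1,4);
\fill[gray!45] (2,0) rectangle (3,4);
\fill[gray!45] (6,0) rectangle (7,4);
\fill[gray!45] (7,2) rectangle (9,4);
\fill[gray!45] (12,0) rectangle (14,4);
\foreach \a in {0,6,12}{
  \draw (\a,0) rectangle (\a+4,4);
  \draw[dashed] (\a+1,0)--(\a+1,4);
  \draw[dashed] (\a+3,0)--(\a+3,4);
}
\draw[->,thick] (2.5,1)--(2.5,3)--(1.5,3)--(1.5,1)--(2.3,1);
\node[below] at (2,0) {$s=0$};
\node[below] at (8,0) {$s=1/2$};
\node[below] at (14,0) {$s=1$};
\end{tikzpicture}
\caption{The function $v_Q(s,\cdot)$ for $d=2$. It equals $+1$ on the shaded part of $Q$ and $-1$ on the rest of $Q$.}
\end{figure}

\begin{proof}
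Let $\gamma\colon\RR/2\ZZ\to\RR^2$ run counterclockwise around the boundary of $[-\frac14,\frac14]\times[-\frac12,\frac12]$, covering each side at constant speed in time $\frac12$. Writing $\gamma'$ for the right derivative, we have
\begin{equation*}
\gamma(\theta+1)=-\gamma(\theta),\qquad |\gamma'|\le2,\qquad \det(\gamma,\gamma')=\tfrac12 .
\end{equation*}
Let $c$ be the centre of $Q$. Up to a null set, the two middle slabs of $Q$ are parametrized one-to-one by
\begin{equation*}
x=c+\ell_Q\,(\rho\gamma(\theta),y),\qquad \rho\in(0,1),\quad \theta\in\RR/2\ZZ,\quad y\in[-\tfrac12,\tfrac12)^{d-2},
\end{equation*}
and $dx=\frac12\ell_Q^d\,\rho\,d\rho\,d\theta\,dy$. At these points we put
\begin{equation*}
X_s(x):=c+\ell_Q\,(\rho\gamma(\theta+s),y),\qquad \ww_Q(x):=\ell_Q\,(\rho\gamma'(\theta),0),
\end{equation*}
and at all other points $X_s(x):=x$ and $\ww_Q(x):=0$. Being a translation in $\theta$, the map $X_s$ preserves Lebesgue measure. It maps $Q$ onto itself and has inverse $X_{-s}$, and $X_1$ exchanges the two middle slabs.

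The curves $s\mapsto X_s(x)$ are $2\ell_Q$-Lipschitz, and for each fixed $s$ we have $\partial_sX_s=\ww_Q\circ X_s$ a.e. By dominated convergence, every bounded Borel function $f$ therefore satisfies
\begin{align*}
\frac{d}{ds}\int (f\circ X_{-s})\,\varphi\,dx
&=\frac{d}{ds}\int f\,(\varphi\circ X_s)\,dx
=\int f\,(\ww_Q\cdot\nabla\varphi)\circ X_s\,dx\\
&=\int (f\circ X_{-s})\,\ww_Q\cdot\nabla\varphi\,dx .
\end{align*}
The choice $f=1$ gives $\dive\ww_Q=0$. The choice $f=r_{n+1}\one_Q$ gives the remaining assertions, with $v_Q(s,\cdot):=f\circ X_{-s}$.
\end{proof}

\subsection{Timing of the half-turns}

Fix $\UU$ as in Theorem~\ref{t:open} and write $\UU_t:=\{x\mid (t,x)\in\UU\}$. To each dyadic cube $Q$ we attach the functions
\begin{equation*}
\delta_Q(t):=\dist\big(\{t\}\times Q,\ \RR^{1+d}\setminus\UU\big),\qquad
\tau_Q(t):=\min\Big\{1,\Big(\frac{\delta_Q(t)}{\ell_Q}-1\Big)^{+}\Big\}.
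\end{equation*}
We call $Q$ \emph{active} at time $t$ if $\tau_Q(t)>0$, that is, if $\delta_Q(t)>\ell_Q$. Let $\WW(t)$ be the family of those active cubes which are maximal under inclusion.

\begin{lemma}\label{l:timing}
The following properties hold.
\begin{enumerate}[\upshape(i)]
\item Each $\tau_Q$ is $\ell_Q^{-1}$-Lipschitz and compactly supported. For every $N$, only finitely many cubes of generation less than $N$ are ever active.
\item If $Q$ is active at time $t$, then $\tau_P(t)=1$ for all dyadic cubes $P\subsetneq Q$.
\item For every $t$, the family $\WW(t)$ is a partition of $\UU_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\delta_Q$ is $1$-Lipschitz, and if $Q$ is active at time $t$ then $\{t\}\times Q$ lies in the bounded set $\UU$. This gives (i), and shows that every active cube lies in a maximal one. For (ii), note that $\delta_P(t)\ge\delta_Q(t)>\ell_Q\ge2\ell_P$. Finally, distinct maximal cubes are disjoint, and since $\UU$ is open, all sufficiently small dyadic cubes containing a given point of $\UU_t$ are active at time $t$. This gives (iii).
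\end{proof}

\subsection{Proof of Theorem~\ref{t:open}}

\begin{proof}
Set $\tau_Q'(t):=0$ on the null set where $\tau_Q$ is not differentiable, and define
\begin{equation}\label{formula}
u(t,x):=\sum_{Q\in\WW(t)}v_Q(\tau_Q(t),x),\qquad
\bb(t,x):=\sum_{Q\in\WW(t)}\tau_Q'(t)\,\ww_Q(x).
\end{equation}
These functions are Borel, because $Q\in\WW(t)$ exactly when $Q$ is active and its dyadic parent is not. By Lemma~\ref{l:turn}(i) and Lemma~\ref{l:timing} we have $|u|=\one_\UU$, $|\bb|\le2\cdot\one_\UU$ and $\dive\bb(t,\cdot)=0$. It remains to prove \eqref{weak}.

\emph{Step 1.} For $N\in\NN$ let $A_N(t)$ be the union of the cubes in $\WW(t)$ of generation less than $N$. Consider the following sum over \emph{all} dyadic cubes of generation less than $N$, which is finite by Lemma~\ref{l:timing}(i):
\begin{equation*}
S_N(t,x):=\sum_{\ell_Q>2^{-N}}\big[v_Q(\tau_Q(t),x)-v_Q(0,x)\big].
\end{equation*}
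Fix $t$. Only active cubes contribute, so $S_N(t,\cdot)$ vanishes outside $A_N(t)$. At a point of a cube $Q\in\WW(t)$ of generation $n<N$, the contributions come from $Q$ and from one subcube of each generation $n+1,\dots,N-1$. Hence, by Lemma~\ref{l:timing}(ii) and Lemma~\ref{l:turn}(ii),
\begin{equation}\label{telescope}
S_N=(u-r_{n+1})+\sum_{j=n+1}^{N-1}(r_j-r_{j+1})=u-r_N\qquad\text{a.e. in }Q.
\end{equation}

\emph{Step 2.} If $Q\notin\WW(t)$, then $\tau_Q(t)$ is one of the extreme values $0$ and $1$ by Lemma~\ref{l:timing}(ii), so $\tau_Q'(t)=0$. If $Q\in\WW(t)$, then $v_Q(\tau_Q(t),\cdot)=u(t,\cdot)$ on $Q$. Thus Lemma~\ref{l:turn}(iii) and the chain rule show that $t\mapsto\int S_N\varphi\,dx$ is Lipschitz, and that for a.e.~$t$
\begin{equation*}
\frac{d}{dt}\int S_N\varphi\,dx
=\sum_{\ell_Q>2^{-N}}\tau_Q'(t)\int v_Q(\tau_Q(t),x)\,\ww_Q\cdot\nabla\varphi\,dx
=\int_{A_N(t)}u\,\bb\cdot\nabla\varphi\,dx .
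\end{equation*}
Since $S_N$ has compact support, integrating and using \eqref{telescope} we obtain, for every $t$,
\begin{equation}\label{approx}
\int_{A_N(t)}\big(u(t,x)-r_N(x)\big)\varphi(x)\,dx=\int_{-\infty}^t\int_{A_N(s)}u\,\bb\cdot\nabla\varphi\,dx\,ds .
\end{equation}

\emph{Step 3.} The set $A_N(t)$ is a union of cubes of generation $N$, and $r_N$ has mean zero on each of them. Therefore
\begin{equation*}
\Big|\int_{A_N(t)}r_N\varphi\,dx\Big|\le\sqrt d\;2^{-N}\,\|\nabla\varphi\|_\infty\,\Le^d(\UU_t).
\end{equation*}
As $N\to\infty$, the sets $A_N(s)$ increase to $\UU_s$ for every $s$. By dominated convergence, \eqref{approx} becomes \eqref{weak}.
\end{proof}

\section{Application to prescribed energy}\label{application}

We can now prescribe the energy by choosing the set $\UU$.

\begin{theorem}\label{t:energy}
Let $d\ge2$, and let $E\colon\RR\to[0,\infty)$ be bounded, compactly supported and lower semicontinuous. Then there are infinitely many bounded, compactly supported pairs $(u,\bb)$ which solve \eqref{continuity} and \eqref{div-free} in the sense of distributions, such that $t\mapsto u(t,\cdot)$ is weakly continuous in $L^2(\RR^d)$ and
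\begin{equation*}
\int_{\RR^d}u^2(t,x)\,dx=E(t)\qquad\text{for every }t\in\RR .
\end{equation*}
If $E\not\equiv0$, uncountably many of these pairs share the same field $\bb$.
\end{theorem}

\begin{remark}
A non-negative function which is continuous on an open interval and zero outside it is lower semicontinuous. Hence Theorem~\ref{t:energy} contains \cite[Theorem~2]{CGSW}, as well as the statement for every time proposed in \cite[Remark~1]{CGSW}. The abstract theorem on differential inclusions, which serves as the tool in that paper, is neither used nor reproved here.
\end{remark}

\begin{remark}
The assumptions on $E$ are also necessary. The energy of a bounded, compactly supported $u$ is bounded and compactly supported. If $u$ is weakly continuous in time, the energy is lower semicontinuous, because the $L^2$ norm is weakly lower semicontinuous.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
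If $E\equiv0$, take $u=0$ and any smooth, compactly supported, divergence-free $\bb$. Otherwise, for $k=1,2,\dots$ let
\begin{equation*}
\UU^k:=\big\{(t,x)\ \big|\ 0<x_1<E(t),\ \ 2^{-k}<x_2<2^{1-k},\ \ 0<x_j<1\text{ for }j\ge3\big\}.
\end{equation*}
These sets are open, since $E$ is lower semicontinuous. They are non-empty, pairwise disjoint and contained in one bounded set. Let $(u_k,\bb_k)$ be the solution given by Theorem~\ref{t:open} for $\UU^k$. For any sequence of signs $\sigma_k\in\{\pm1\}$ put
\begin{equation*}
u:=\sum_{k\ge1}\sigma_ku_k,\qquad \bb:=\sum_{k\ge1}\bb_k .
\end{equation*}
By disjointness, $|u|\le1$, $|\bb|\le2$ and $u\bb=\sum_k\sigma_ku_k\bb_k$. So $(u,\bb)$ is a solution in the sense of Definition~\ref{d:sol}, by dominated convergence. For every $t$,
\begin{equation*}
\int_{\RR^d}u^2(t,x)\,dx=\sum_{k\ge1}\Le^d(\UU^k_t)=\sum_{k\ge1}2^{-k}E(t)=E(t).
\end{equation*}
The field $\bb$ does not depend on the signs, and different sequences of signs give functions $u$ which differ on a non-empty open set.
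\end{proof}

\begin{thebibliography}{CGSW15}

\bibitem[Aiz78]{Aiz}
M.~Aizenman, \emph{On vector fields as generators of flows: a counterexample to Nelson's conjecture}, Ann. of Math. \textbf{107} (1978), 287--296.

\bibitem[Amb04]{Amb}
L.~Ambrosio, \emph{Transport equation and Cauchy problem for $BV$ vector fields}, Invent. Math. \textbf{158} (2004), 227--260.

\bibitem[BCK24]{BCK}
E.~Bru\`e, M.~Colombo, and A.~Kumar, \emph{Sharp nonuniqueness in the transport equation with Sobolev velocity field}, Preprint (2024).

\bibitem[CGSW15]{CGSW}
G.~Crippa, N.~Gusev, S.~Spirito, and E.~Wiedemann, \emph{Non-uniqueness and prescribed energy for the continuity equation}, Commun. Math. Sci. \textbf{13} (2015), no.~7, 1937--1947. Statement numbers refer to arXiv:1412.2478.

\bibitem[CLR03]{CLR}
F.~Colombini, T.~Luo, and J.~Rauch, \emph{Uniqueness and nonuniqueness for nonsmooth divergence free transport}, S\'emin. \'Equ. D\'eriv. Partielles 2002--2003, Exp. No.~XXII, \'Ecole Polytech., Palaiseau, 2003.

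\bibitem[Dep03]{Dep}
N.~Depauw, \emph{Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan}, C. R. Math. Acad. Sci. Paris \textbf{337} (2003), no.~4, 249--252.

\bibitem[DL89]{DPL}
R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), no.~3, 511--547.

\bibitem[DLG22]{DLG}
C.~De~Lellis and V.~Giri, \emph{Smoothing does not give a selection principle for transport equations with bounded autonomous fields}, Ann. Math. Qu\'e. \textbf{46} (2022), 27--39; arXiv:2011.12093.

\bibitem[EZ19]{EZ}
T.~M. Elgindi and A.~Zlato\v{s}, \emph{Universal mixers in all dimensions}, Adv. Math. \textbf{356} (2019), 106807; arXiv:1809.09614.

\bibitem[JS]{JS}
C.~J.~P. Johansson and M.~Sorella, \emph{Nontrivial absolutely continuous part of anomalous dissipation measures in time}, J. Differential Equations \textbf{453}, 113912; arXiv:2303.09486.

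\bibitem[Ste70]{Ste}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, Princeton, NJ, 1970.

\bibitem[YZ17]{YZ}
Y.~Yao and A.~Zlato\v{s}, \emph{Mixing and un-mixing by incompressible flows}, J. Eur. Math. Soc. \textbf{19} (2017), 1911--1948; arXiv:1407.4163.

\end{thebibliography}

\end{document}
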